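\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\p}{\mathbb{P}}
\newcommand{\e}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ev}{\mathcal{E}}
\newcommand{\ind}{\mathbf{1}}
\def\QED{\hfill\vrule height 1.5ex width 1.4ex depth -.1ex \vskip14pt}

\begin{document}

\title{Exact integral tests for the lower envelope of\\
positive self-similar Markov processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent {\it Abstract}: {\footnotesize We give a necessary and sufficient integral test, at $0$ and at $+\infty$, for the lower functions of a transient positive self-similar Markov process which can be started from $0$. The test involves no factor $1\pm\varepsilon$ and no assumption on the tail of the exponential functional. When the process is not increasing, it holds for every increasing function $f$. When the process is increasing, it holds as soon as $f(t)/t$ is monotone, and its integrand is given by an explicit power series. An example shows that this monotonicity cannot simply be dropped; we remove it, by modifying the integrand, when the potential measure of the underlying subordinator is not singular. These results sharpen the tests of Chaumont and Pardo \cite{cp}.}\\

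\noindent {\it A.M.S. Classification}: {\footnotesize 60 G 18, 60 G 17, 60 G 51, 60 F 20.}

\section{Introduction}

A positive Markov process $X$, with laws $\p_x$, is self-similar with index $\alpha>0$ if $(kX_{k^{-\alpha}t},\,t\ge0)$ has law $\p_{kx}$ under $\p_x$, for all $k>0$. We call it a {\it pssMp}. As $X^\alpha$ has index 1, we take $\alpha=1$. By Lamperti's theorem \cite{la}, under $\p_x$, $x>0$,
\[X_t=x\exp\xi_{\tau(t/x)},\qquad \tau(t)=\inf\Big\{r:\int_0^re^{\xi_v}dv>t\Big\},\]
for some L\'evy process $\xi$. We leave aside the trivial case where $\xi$ is deterministic, and we always assume that
\[(H)\qquad \xi\mbox{ is non lattice and }\;0<m=\e(\xi_1)\le\e(|\xi_1|)<\infty .\]
Then $X$ tends to $+\infty$, and it extends to a self-similar Feller process on $[0,\infty)$ which leaves $0$ at once and never comes back, see \cite{bc,by,cc,ckpr}. With $I=\int_0^\infty e^{-\xi_r}dr$, its entrance law is given by
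\begin{equation}\label{entr}
\e_0\big(g(1/X_1)\big)=m^{-1}\e\big(I^{-1}g(I)\big),\qquad g\ge0 .
\end{equation}

Given an increasing (that is, non-decreasing) function $f:(0,\infty)\to(0,\infty)$, we want the probability of the event
\[\ev(f)=\{X_t<f(t)\mbox{ infinitely often}\}.\]
Two settings are treated together: {\it either $t\to0$ and $X$ starts from $x=0$, or $t\to+\infty$ and $X$ starts from any $x\ge0$.}

For transient Bessel processes, the answer is the classical test of Dvoretzky and Erd\H{o}s \cite{de} and Motoo \cite{mo}. For stable subordinators it is due to Breiman \cite{br}. Rivero \cite{ri} proved a law of the iterated logarithm when $\xi$ is a subordinator with regularly varying Laplace exponent. He derived it from a test involving the density of $I$, assumed to be ultimately bounded and decreasing.

The general case was considered by Chaumont and Pardo \cite[Theorems 1 and 2]{cp}. Put $F(u)=\p(I>u)$. They showed that $\ev((1-\varepsilon)f)$ has probability 0 if $\int F(t/f(t))\,dt/t<\infty$. They also showed that $\ev((1+\varepsilon)f)$ has probability 1 if the analogous integrals diverge for all the functionals obtained by stopping $I$ when $\xi$ passes a positive level. The two halves are matched when $f(t)/t$ is monotone and $\limsup_{u\to\infty}F(\gamma u)/F(u)<1$ for some $\gamma>1$. The factors $1\pm\varepsilon$ are removed only when $F$ is regularly varying. Later work has dealt with upper envelopes \cite{pa1,pa2} and with precise asymptotics of $F$ \cite{ha,ms}. To our knowledge, no necessary and sufficient test was available under $(H)$ alone.

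It turns out that $F$ is in general not the right integrand. If $\xi$ is not a subordinator, we set
\begin{equation}\label{psi1}
\Psi(u)=\p\big(\xi_r<-\log u\mbox{ for some }r<T_1\big),\qquad T_a=\inf\{r:\xi_r>a\}.
\end{equation}
If $\xi$ is a subordinator with Laplace exponent $\phi$, we set
\begin{equation}\label{psi2}
\Psi(u)=\frac1{1+W(u)},\qquad W(u)=\sum_{n\ge1}\frac{\phi(1)\cdots\phi(n-1)}{n!}\,u^n ,
\end{equation}
with $\Psi(u)=0$ when the series diverges. In both cases, let
\[J(f)=\int\Psi\Big(\frac t{f(t)}\Big)\frac{dt}t ,\]
the integral being taken over $(0,1)$ or $(1,\infty)$, according to the setting. Theorem \ref{main} states that $\ev(f)$ has probability 0 if $J(f)<\infty$ and probability 1 if $J(f)=\infty$. The only proviso is that $f(t)/t$ be monotone when $\xi$ is a subordinator.

One would like to drop this proviso too, but the resulting statement is false. Proposition \ref{counter} exhibits a subordinator for which no criterion of the form $\int\Phi(t/f(t))\,dt/t$ is valid for all increasing $f$. Theorem \ref{general} describes what remains true for arbitrary increasing $f$. The test always holds up to the factors $1\pm\varepsilon$, and an exact test holds whenever the potential measure of $\xi$ is not singular.

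Sections 2 and 3 contain the estimates needed in the non-increasing and the increasing case, respectively. They include two-sided bounds relating $\Psi$ to $F$, with no regularity assumption. The tests are stated and proved in Section 4. In Sections 5 and 6, we return to the regular and log regular cases of \cite{cp} and give examples.

\section{Passage times and deep falls of $X$}

Throughout the paper, $c$ and $C$ are positive constants which may change from line to line, and $g\asymp h$ means $cg\le h\le Cg$. We write $\mathcal U=\int_0^\infty\p(\xi_r\in\cdot)\,dr$ for the potential measure of $\xi$.

{\it In this section, $\xi$ is not a subordinator.} We put $p(y)=\Psi(e^y)$ for $y\in\R$. This function is non-increasing and equals 1 on $(-\infty,0)$. We also put
\[S_j=\inf\{t:X_t>e^j\},\qquad j\in\mathbb Z,\]
and we fix $\delta>0$ such that $c_0=\p(\sup_{r\le\delta}|\xi_r|\le1)\ge1/2$.

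\begin{lemma}\label{doubling}
The function $p$ is positive, and with $\kappa=1/p(1)$,
\[p(y-z)\le\kappa^{1+z}p(y),\qquad y\in\R,\ z\ge0 .\]
\end{lemma}
{\it Proof}: The Markov property at the first passage below $-y$ gives $p(y+z)\ge p(y)p(z)$ for $y,z\ge0$. If $p$ vanished on $(0,\infty)$, then $\xi$ would be non-negative until $T_1$. By iteration it would be non-negative for ever, hence a subordinator. So $p$ is positive at some $y>0$, and therefore everywhere. Finally $p(y+1)\ge p(1)p(y)$ for all real $y$, and the inequality follows.\QED

The next bound is the key to the convergent part of the test.

\begin{lemma}\label{upper}
There is a constant $C$ such that for all $x\ge0$ and $u>0$,
\[\p_x\Big(\inf_{1\le t\le e}X_t<1/u\Big)\le C\,\Psi(u).\]
\end{lemma}
{\it Proof}: We first show, by Kac's moment method, that a deep fall is unlikely to occur late. Fix $a>0$ and put
\[h(x)=\p_x(X_t<a\mbox{ for some }t<S_2),\qquad 0<x\le e .\]
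Let $(Q_t)$ be the semigroup of $X$ killed at $S_1$, and let $G=\int_0^\infty Q_t\,dt$. By Lamperti's representation, $h$ is non-increasing. By the Markov property:
\begin{itemize}
\item $t\mapsto Q_th$ is non-increasing;
\item $\e_x(h(X_R);R<S_1)\le h(x)$ for every stopping time $R$;
\item $h(e^{i+1})\ge p(1)h(e^i)$ for $i\le0$.
\end{itemize}
Let $R_i$ be the entrance time of $X$ in $[e^i,e^{i+1}]$. From any starting point, the mean time spent in this interval is at most $e^{i+1}\sup_b\mathcal U([b,b+1])$, and the supremum is finite by transience. Hence
\[Gh(x)\le C\sum_{i\le0}e^ih(e^i)\p_x(R_i<S_1)\le C\kappa\sum_{i\le0}e^i\,\e_x\big(h(X_{R_i});R_i<S_1\big)\le Ch(x),\]
with a constant which does not depend on $a$. Since
\[G^kh=\int_0^\infty \frac{s^{k-1}}{(k-1)!}\,Q_sh\,ds\ge \frac{t^k}{k!}\,Q_th,\]
we get
\begin{equation}\label{kac}
Q_th\le C_k\,t^{-k}h,\qquad k\ge1,\ t>0 .
\end{equation}
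For $a>e$ we have $h=1$, so $\p_x(S_1>t)\le C_kt^{-k}$ for all $x>0$. The Markov property at a small time extends this bound to $x=0$.

Now put $y=\log u$, and let $A_j$ be the event that $X_t<1/u$ for some $t\in[1,e]\cap[S_j,S_{j+1})$. We must bound $\sum_j\p_x(A_j)$. On $\{S_j<S_{j+1}\}$ we have $e^j\le X_{S_j}\le e^{j+1}$. So, given the past at $S_j$, the probability of going below $1/u$ during $[S_j,S_{j+1})$ is at most $p(y+j)$.

For $j\ge0$, this gives $\p_x(A_j)\le p(y)\,\p_x(S_j<S_{j+1},\,S_j\le e)$. If $\delta e^{j-1}>e$, the last probability is at most $2\p_x(S_j\le e<S_{j+2})$, by the choice of $\delta$. Thus $\sum_{j\ge0}\p_x(A_j)\le Cp(y)$.

For $j<0$, scaling gives
\[\p_x(A_j,\,S_j>1/2)\le\p_x(S_j>1/2)\,p(y+j)\le C_ke^{kj}p(y+j).\]
On $A_j\cap\{S_j\le1/2\}$, the process is below $1/u$ at some time of $[S_j+1/2,S_{j+1})$. We apply the Markov property at $S_j$, rescale by $e^{-j}$, and use (\ref{kac}) with $a=e^{-y-j}$ and $t=e^{-j}/2$. This yields
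\[\p_x(A_j,\,S_j\le1/2)\le C_ke^{kj}h(1)\le2C_ke^{kj}p(y+j),\]
where the last step is obtained by splitting the path of $\xi$ at $T_1$. Choose $k$ with $e^k>\kappa$. Lemma \ref{doubling} then gives $\sum_{j<0}\p_x(A_j)\le Cp(y)$.\QED

For the divergent part, we need nearly independent events. Fix $x\ge0$ and $\eta\in(0,1)$. There is an integer $K\ge1$ such that
\[\p_x(X_{S_n}\le e^{n+K})\ge1-\eta\qquad\mbox{whenever }e^n\ge x .\]
For $x=0$ this follows from scaling. For $x>0$ it expresses the tightness of the overshoots of $\xi$, which holds under $(H)$, see \cite{dm}.

\begin{lemma}\label{events}
Let $f$ be increasing. Put $y_n=n+K+1-\log f(\delta e^{n-1})$ and $b_n=c_0p(y_n)$. There are events $B_n$, defined when $e^n\ge x$, such that on $B_n$ we have $X_t<f(t)$ for some $t\in[\delta e^{n-1},S_{n+K+2}]$, and
\[(1-\eta)b_n\le\p_x(B_n)\le b_n,\qquad\p_x(B_n\cap B_{n'})\le b_nb_{n'}\quad\mbox{if }|n-n'|\ge K+2 .\]
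\end{lemma}
{\it Proof}: Let $\xi'$ be the L\'evy process which drives $X$ after time $S_n$. Let $B_n$ be the event that the three following conditions hold:
\begin{itemize}
\item $X_{S_n}\le e^{n+K}$;
\item $\sup_{r\le\delta}|\xi'_r|\le1$;
\item $\xi'_{\delta+\cdot}-\xi'_\delta$ goes below $-y_n$ before it exceeds 1.
\end{itemize}
On $B_n$, the L\'evy time interval $[0,\delta]$ lasts at least $\delta e^{n-1}$ units of real time, and leaves $X$ at or below $e^{n+K+1}$. Afterwards $X$ goes below $f(\delta e^{n-1})$ before exceeding $e^{n+K+2}$. As $f$ is increasing, this gives the first assertion. The conditional probability of $B_n$ given the past at $S_n$ is $b_n\ind_{\{X_{S_n}\le e^{n+K}\}}$, and $B_n$ is decided by time $S_{n+K+2}$. The bounds follow.\QED

These two lemmas also identify the order of magnitude of $F$.

\begin{proposition}\label{tail1}
If $\xi$ is not a subordinator, then $F(u)\asymp\int_u^\infty\Psi(v)\,dv/v$ for $u\ge1$.
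\end{proposition}
{\it Proof}: Put $\Sigma(u)=\sum_{n\ge0}\Psi(ue^n)$. By Lemma \ref{doubling}, it is comparable to the integral. Let $U=\sup\{t:X_t\le1\}$. By scaling, $\p_0(U>u)=\p_0(X_t\le1/u\mbox{ for some }t>1)$, and this is at most $C\Sigma(u)$ by Lemma \ref{upper}.

Next we apply Lemma \ref{events} with $f\equiv1/u$, $x=0$ and $\eta=1/2$, to the integers $n$ such that $\delta e^{n-1}>1$. Here $b_n\asymp\Psi(ue^n)$. The second moment inequality, along a suitable residue class modulo $K+2$, gives $\p_0(U>u)\ge c\min(1,\Sigma(u))$. The left side tends to 0, so $\Sigma$ is finite, and $\p_0(U>u)\asymp\Sigma(u)$ for $u\ge1$.

By \cite[Proposition 1 and Lemma 1]{cp}, $U$ has the law of $\Upsilon I$ under $\p_0$, where $\Upsilon\le1$ is independent of $I$ and $\p(\Upsilon>1/2)>0$. Hence $\p_0(U>u)\le F(u)\le C\p_0(U>u/2)$, and we conclude with Lemma \ref{doubling}.\QED

\section{Regeneration in the increasing case}

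{\it In this section, $\xi$ is a subordinator with drift $d\ge0$ and L\'evy measure $\Pi\ne0$}, and $1/0=\infty$. As in \cite{mo,br,ri}, we work on a logarithmic time scale. Put
\[Z_s=e^s/X_{e^s},\qquad s\in\R .\]
This is a homogeneous strong Markov process with values in $(0,1/d)$. It has no upward jumps, and it is stationary under $\p_0$. By Lamperti's representation, $Z$ started from $z$ is a time change of
\[V_r=e^{-\xi_r}\Big(z+\int_0^re^{\xi_v}dv\Big),\]
the time $r$ for $V$ corresponding to the time $s=\int_0^rdv/V_v=\xi_r+\log(V_r/z)$ for $Z$. The generator of $V$ is
\[Lg(z)=(1-dz)g'(z)+\int\big(g(ze^{-y})-g(z)\big)\Pi(dy),\]
and that of $Z$ is $zL$. Dynkin's formula applies to functions which are $C^1$ on $[0,u]$, $u<1/d$, when the processes are stopped on reaching $u$.

The series $W$ of (\ref{psi2}) has radius of convergence $1/d$. Moreover $W(u)/u\to\infty$ as $u\uparrow1/d$; for $d>0$ this is because the $n$-th coefficient is at least $d^{n-1}/n$. Since $Lz^n=nz^{n-1}-\phi(n)z^n$, we have
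\begin{equation}\label{LW}
LW=1\quad\mbox{on }(0,1/d).
\end{equation}
Thus $W(u)$ is the mean time that $V$ takes to go from $0$ to $u$. Power series have been used in a similar way for passage times of related processes, see \cite{pat,ls}.

We fix two levels $v_0,v_1$ with $1/\phi(1)<v_0<v_1<1/d$. For $0<u<1/d$, we define
\begin{equation}\label{defs}
\theta(u)=\frac{uW'(u)}{W(u)},\qquad\Delta(u)=\int\big(1\wedge\theta(u)y\big)^2\,\Pi(dy),\qquad\ell(u)=1\wedge\frac1{u\Delta(u)} .
\end{equation}
The function $y\mapsto\log W(e^y)$ is convex. So $\theta\ge1$ increases, and it tends to $\infty$ at $1/d$. Consequently $\Delta\ge c$ increases and $\ell$ decreases. We shall see that $\ell(u)$ is the time scale of the fluctuations of $Z$ near the level $u$.

\begin{lemma}\label{harnack}
For $v_0/e\le u\le u'<1/d$ we have $\theta(u')/\theta(u)\le(W(u')/W(u))^C$. For $v_0\le u<1/d$,
\[\Gamma(u):=\int\big(W(u)-W(ue^{-y})\big)^2\,\Pi(dy)\asymp W(u)^2\Delta(u).\]
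\end{lemma}
{\it Proof}: Put $w(y)=W(e^y)$ and $\lambda=w''(y)/w'(y)$. Equation (\ref{LW}) and its derivative read
\begin{align*}
(e^{-y}-d)w'(y)&=1+\int\big(w(y)-w(y-r)\big)\Pi(dr),\\
(e^{-y}-d)w''(y)-e^{-y}w'(y)&=\int\big(w'(y)-w'(y-r)\big)\Pi(dr).
\end{align*}
Multiplying the first line by $\lambda$ and subtracting the second, we find
\[e^{-y}w'(y)=\lambda+\int\Pi(dr)\int_{y-r}^y\big(\lambda w'(v)-w''(v)\big)\,dv .\]
The inner integrand is non-negative, because $w'$ is log-convex. Take $r_0>0$ with $\Pi([r_0,\infty))>0$. Since $w(y-r_0)\le e^{-r_0}w(y)$, we get
\[e^{-y}w'(y)\ge\Pi([r_0,\infty))\big(\lambda(1-e^{-r_0})w(y)-w'(y)\big).\]
So $\lambda\le C\theta(e^y)$ for $e^y\ge v_0/e$. As $d\log\theta/d\log W=\lambda/\theta-1$, the first assertion follows.

Now let $u\ge v_0$ and $\theta=\theta(u)$. By convexity, $W(ue^{-y})\ge e^{-\theta y}W(u)$ for $y\ge0$. For $y\le1/\theta$, the first assertion then gives $\theta(ue^{-y})\ge c\theta$, whence $W(ue^{-y})\le e^{-c\theta y}W(u)$. Therefore $1-W(ue^{-y})/W(u)\asymp1\wedge\theta y$ for all $y>0$.\QED

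Let us cut the path of $Z$ into cycles. A cycle starts at $v_1$, runs until $Z$ goes below $v_0$, and ends at the next hitting time of $v_1$. A generic cycle is denoted by $\omega=(\omega(r),\,0\le r<\zeta)$, and its height by $H=\sup\omega$. For $z\le u<1/d$, let $q(z,u)$ be the probability that $Z$, started from $z$, reaches $u$ before going below $v_0$.

Put $k_*=1/(\phi(1)v_0-1)$ and $\overline W(z)=W(z)+k_*z$. On $[v_0,1/d)$ we have $L(k_*z)\le-1$, hence $L\overline W\le0$. So $V$, started from $z$, goes below $v_0$ after a mean time at most $k_*z$. By optional stopping,
\begin{equation}\label{hit}
\frac{W(z)-W(v_0)}{W(u)}\le q(z,u)\le\frac{\overline W(z)}{\overline W(u)},\qquad v_0\le z\le u<1/d .
\end{equation}
Taking $z=v_1$, we obtain
\begin{equation}\label{height}
\p(H>u)\asymp\Psi(u),\qquad u>0 .
\end{equation}

By (\ref{LW}), $V$ climbs to $v_1$ from any lower point in a mean time at most $W(v_1)$. So the duration $\rho$ of a cycle, in the time scale of $V$, has finite mean. Since $\zeta=\xi_\rho$, Wald's identity gives
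\[\mu:=\e(\zeta)=m\,\e(\rho)<\infty .\]

The starting times of the cycles are the visits to $v_1$ such that $Z$ has been below $v_0$ since its previous visit to $v_1$, if any. We label them so that $\sigma_0\le0<\sigma_1$. Under every $\p_x$, the cycles starting at $\sigma_1,\sigma_2,\dots$ are i.i.d.\ and independent of $\sigma_1$.

Under $\p_0$, $Z$ is a stationary regenerative process on $\R$. It is thus obtained from a two-sided i.i.d.\ sequence of cycles by length-biasing the cycle which covers 0, and placing the origin uniformly in it, see \cite[Chapters 8 and 10]{th}. In particular, the cycles ending at $\sigma_0,\sigma_{-1},\dots$ are i.i.d.\ copies of $\omega$, independent of $\sigma_0$. Moreover,
\begin{equation}\label{cycle}
\e_0\big(g(Z_0)\big)=\mu^{-1}\e\Big(\int_0^\zeta g(\omega(r))\,dr\Big),\qquad g\ge0 .
\end{equation}

We shall sometimes use the condition
\[(S)\qquad\mathcal U\mbox{ is not singular with respect to the Lebesgue measure.}\]
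It holds if $d>0$ (see \cite[Theorem III.5]{be}), and also if $\Pi$ is not singular.

\begin{lemma}\label{spread}
The law of $\zeta$ is non lattice. Under $(S)$ it is spread out, that is, one of its convolution powers is not singular.
\end{lemma}
{\it Proof}: Suppose that $\zeta\in a\mathbb Z$ a.s. Under $\p_0$, the class of $\sigma_n$ modulo $a$ does not depend on $n$. It is then measurable with respect to the germ $\sigma$-field of $X$ at time 0, hence constant by Blumenthal's law. This contradicts the stationarity of $Z$.

Now assume $(S)$ and start $V$ from $v_1$. Let $\mathbf e$ be an independent exponential time. The law of $\xi_{\mathbf e}$ is equivalent to $\mathcal U$, so it is not singular. Take $r_0>0$ with $\Pi([r_0,\infty))>0$, and let $T$ be the time of the first jump of size at least $r_0$. On $\{T<\mathbf e\}$, $\xi_{\mathbf e}$ is the sum of $\xi_T$ and an independent copy of $\xi_{\mathbf e}$. So the law of $\xi_{\mathbf e}$, restricted to this event, is not singular either.

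On this event, let us condition on $\mathbf e$ and on all the jump times and sizes in $[0,\mathbf e]$, except the time $T$. Then $\xi_{\mathbf e}$ is fixed and $T$ is uniform on an interval. The integral $\int_0^{\mathbf e}e^{\xi_v}dv$ is a function of $T$ whose slopes are at most $1-e^{r_0}<0$. So $V_{\mathbf e}$ is conditionally absolutely continuous. It follows that the law of $(\xi_{\mathbf e},V_{\mathbf e})$ has a non-zero absolutely continuous part on $\R^2$.

Let $R$ be the first time at which $V$ hits $v_1$ having been below $v_0$ since time $\mathbf e$. The conditional law of $\xi_R-\xi_{\mathbf e}$ given the past at $\mathbf e$ depends only on $V_{\mathbf e}$. By Fubini's theorem, the law of $\xi_R$ is not singular. But $R$ is the end of a cycle, so $\xi_R$ is one of the partial sums of the cycle lengths. One of these sums is therefore not singular.\QED

We next describe how long a cycle stays near a high level. Define $u_k$ by $W(u_k)=2^k$, and put $\ell_k=\ell(u_k)$. Fix $k_0\ge1$ so large that $u_{k_0-1}>v_1$ and $\overline W\le\frac54W$ on $[u_{k_0-1},1/d)$. Since $\theta\ge1$, we have $u_{k+1}\le2u_k$. Lemma \ref{harnack} then shows that, uniformly in $k\ge k_0$ and $z\in[u_{k-1},u_{k+2}]$,
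\begin{equation}\label{window}
\theta(z)\asymp\theta(u_k),\qquad\Delta(z)\asymp\Delta(u_k),\qquad\frac1{z\Delta(z)}\asymp\ell(z)\asymp\ell_k,\qquad z\Gamma(z)\asymp\frac{4^k}{\ell_k}.
\end{equation}

\begin{lemma}\label{levels}
Let $k\ge k_0$.
\begin{itemize}
\item[$(i)$] Let $N_k$ be the least number of intervals of length $\ell_k$ which cover the set $R_k=\{r<\zeta:u_k\le\omega(r)\le u_{k+1}\}$. Then $\e(N_k)\le C2^{-k}$.
\item[$(ii)$] For a small constant $c_1>0$, let $D_k$ be the event that $\omega$ reaches $u_{k+1}$, does not reach $u_{k+4}$, and exceeds $u_k$ throughout some interval of length $c_1\ell_k$. Then $\p(D_k)\ge c2^{-k}$.
\end{itemize}
\end{lemma}
{\it Proof}: $(i)$ Let a {\it visit} begin when $\omega$ enters $[u_k,u_{k+1}]$, and end when it next leaves $(u_{k-1},u_{k+2})$. By (\ref{LW}), $L(W^2)=2W+\Gamma$. So by (\ref{window}), $zL(W^2)\ge c4^k/\ell_k$ on $(u_{k-1},u_{k+2})$. By Dynkin's formula, the conditional mean duration of a visit is at most $C\ell_k$.

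By (\ref{hit}), a visit ends at $u_{k+2}$ with probability at most $5/8$. If it ends at or below $u_{k-1}$, the cycle comes back to $u_k$ with probability at most $5/8$. So each visit is the last one with conditional probability at least $9/64$. There is a first visit with probability $q(v_1,u_k)\le C2^{-k}$. Finally, a visit of duration $t$ is covered by $1+t/\ell_k$ intervals of length $\ell_k$, and $(i)$ follows.

$(ii)$ Start $Z$ from $u_{k+1}$ and put $g=(W-2^{k+1})^2$. Then $Lg=2(W-2^{k+1})+\Gamma$. As $\Delta\ge c$, (\ref{window}) gives $zLg\le C4^k/\ell_k$ on $(u_k,u_{k+2})$. Outside this interval, $g\ge4^k$. By Dynkin's formula, $Z$ leaves the interval by time $c_1\ell_k$ with probability at most $Cc_1$, and we choose $c_1$ so that $Cc_1\le1/2$. Also $q(u_{k+1},u_{k+4})\le5/32$. Hence $\p(D_k)\ge\frac14q(v_1,u_{k+1})\ge c2^{-k}$.\QED

As a by-product, we get the counterpart of Proposition \ref{tail1}. Haas \cite{ha} and Minchev and Savov \cite{ms} found an equivalent of $F$ under the condition $\limsup_{\lambda\to\infty}\lambda\phi'(\lambda)/\phi(\lambda)<1$. The following estimate is less precise, but it does not need this condition.

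\begin{proposition}\label{tail2}
If $\xi$ is a subordinator, then $F(u)\asymp\Psi(u)/\Delta(u)$ for $0<u<1/d$.
\end{proposition}
{\it Proof}: By (\ref{entr}) and (\ref{cycle}),
\[F(u)=m\,\e_0(Z_0;Z_0>u)=\frac m\mu\,\e\Big(\int_0^\zeta\omega(r)\ind_{\{\omega(r)>u\}}dr\Big).\]
Lemma \ref{levels} gives $cu_k\ell_k2^{-k}\le F(u_k)\le C\sum_{j\ge k}u_j\ell_j2^{-j}$. Since $u_j\ell_j\asymp1/\Delta(u_j)$ and $\Delta$ increases, $F(u_k)\asymp2^{-k}/\Delta(u_k)$. The result follows by monotonicity and (\ref{window}).\QED

Our last tool is a zero--one law for renewal processes.

\begin{lemma}\label{renewal}
Let $\tau_{n+1}=\tau_n+\zeta_n$, $n\ge1$, where the $\zeta_n$ are independent copies of $\zeta$, independent of $\tau_1$. Let $\pi_0:\R\to[0,1]$ be measurable. Put $\pi(s)=\varepsilon^{-1}\int_0^\varepsilon\pi_0(s+v)\,dv$ for some $\varepsilon>0$; under $(S)$, the choice $\pi=\pi_0$ is also allowed. Then $\sum_n\pi(\tau_n)$ is a.s.\ finite if $\int_0^\infty\pi_0<\infty$, and a.s.\ infinite otherwise.
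\end{lemma}
{\it Proof}: We may assume that $\tau_1$ is a constant $s_0$. Let $\mathcal R$ be the renewal measure of $\zeta$. Then $\int\pi(s+r)\mathcal R(dr)=\int\pi_0(s+r)\mathcal R'(dr)$, where $\mathcal R'$ is either the convolution of $\mathcal R$ with the uniform law on $[0,\varepsilon]$, or $\mathcal R$ itself. In both cases, $\mathcal R'$ is the sum of a finite measure and a measure with a bounded density tending to $1/\mu$. Given Lemma \ref{spread}, this is Blackwell's theorem in the first case and Stone's decomposition \cite{st} in the second.

Let $\Sigma_T$ be the sum obtained when $\pi_0$ is replaced by $\pi_0\ind_{(-\infty,T]}$, and let $a_T=\int_{s_0}^T\pi_0$. Then
\[ca_T-C\le\e(\Sigma_T)\le C(1+a_T),\]
and the upper bound also holds when the walk starts from any point $s\ge s_0$. By the Markov property, $\e(\Sigma_T^2)\le C(1+a_T)^2$. If $a_\infty<\infty$, the series has finite mean. If $a_\infty=\infty$, it diverges with positive probability by the Paley--Zygmund inequality, and then almost surely by the Hewitt--Savage law.\QED

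\section{The lower envelope}

Recall that every statement covers both $t\to0$ with $x=0$, and $t\to+\infty$ with $x\ge0$. We put $\T=(-\infty,0)$ in the first setting and $\T=(0,\infty)$ in the second. With $\beta(s)=e^s/f(e^s)$, we have $J(f)=\int_\T\Psi(\beta(s))\,ds$.

\begin{theorem}\label{main}
Let $f$ be an increasing function. If $\xi$ is a subordinator, assume also that $f(t)/t$ is monotone. Then
\[\p_x\big(X_t<f(t),\mbox{ i.o.}\big)=\left\{\begin{array}{l}0\\1\end{array}\right.\quad\mbox{according as}\quad\int\Psi\Big(\frac t{f(t)}\Big)\frac{dt}t\;\left\{\begin{array}{l}<\infty\\=\infty.\end{array}\right.\]
\end{theorem}
{\it Proof}: Suppose first that $\xi$ is not a subordinator. The integer $n$ runs towards $-\infty$ or $+\infty$, according to the setting. By scaling and Lemmas \ref{upper} and \ref{doubling},
\[\p_x\big(X_t<f(t)\mbox{ for some }t\in[e^n,e^{n+1}]\big)\le C\Psi\Big(\frac{e^n}{f(e^{n+1})}\Big)\le C\int_{e^{n+1}}^{e^{n+2}}\Psi\Big(\frac t{f(t)}\Big)\frac{dt}t .\]
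The convergent part follows from the Borel--Cantelli lemma.

Assume now that $J(f)=\infty$. Fix $\eta\in(0,1)$ and take the events $B_n$ of Lemma \ref{events}. By Lemma \ref{doubling}, $\Psi(t/f(t))\le Cb_n$ for $t\in[\delta e^{n-2},\delta e^{n-1}]$. So $\sum b_n$ diverges along some residue class modulo $K+2$. The Kochen--Stone inequality \cite{ks} states that, when $\sum\p_x(B_n)=\infty$,
\[\p_x(\limsup B_n)\ge\limsup_N\frac{\big(\sum_{|n|\le N}\p_x(B_n)\big)^2}{\sum_{|n|,|n'|\le N}\p_x(B_n\cap B_{n'})} .\]
Along our residue class, the right side is at least $(1-\eta)^2$. The intervals $[\delta e^{n-1},S_{n+K+2}]$ tend to $0$ or to $+\infty$, as appropriate, so $\limsup B_n\subset\ev(f)$. As $\eta$ is arbitrary, $\p_x(\ev(f))=1$.

Suppose next that $\xi$ is a subordinator. Here we follow Motoo's method \cite{mo}. The inequality $X_t<f(t)$ reads $Z_s>\beta(s)$, with $s=\log t$. Let $\omega_1,\omega_2,\dots$ be the cycles contained in $\T$, numbered away from 0. They are i.i.d., and $\omega_n$ occupies the times such that $\tau_n\le|s|\le\tau_{n+1}$, where $\tau_n=\sigma_n$ at $+\infty$ and $\tau_n=-\sigma_{1-n}$ at 0. We say that $\omega_n$ {\it crosses} if $Z_s>\beta(s)$ at some time of this cycle. Then $\ev(f)$ is the event that infinitely many cycles cross.

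Write $\beta(s)=b(|s|)$ on $\T$, and assume that $b$ increases. Almost surely, $\mu n/2\le\tau_n<\tau_{n+1}\le2\mu n$ for all large $n$. For such $n$, the heights $H_n$ of the cycles satisfy
\[H_n>b(2\mu n)\;\Longrightarrow\;\omega_n\mbox{ crosses}\;\Longrightarrow\;H_n>b(\mu n/2).\]
By (\ref{height}) and monotonicity, for each $a>0$ the series $\sum_n\p(H_n>b(an))$ converges if and only if $J(f)<\infty$. The two Borel--Cantelli lemmas give the result.

Finally, let $b$ decrease. If $b\ge1/d$ everywhere, then $J(f)=0$ and no cycle crosses. Otherwise, $b$ is eventually less than a constant smaller than $1/d$. Then $J(f)=\infty$, and infinitely many cycles cross by (\ref{height}).\QED

When $\xi$ is a subordinator and $f(t)/t$ oscillates, a short incursion of $\beta$ at a level $u$ weighs as much as one of length $\ell(u)$. This leads us to define
\[J^*(f)=\int_\R\sup\big\{\Psi(\beta(r)):\;r\in\T,\;\beta(r)<1/d,\;r\le s\le r+\ell(\beta(r))\big\}\,ds ,\]
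where $\ell$ is given by (\ref{defs}) and $\sup\emptyset=0$.

\begin{theorem}\label{general}
Let $\xi$ be a subordinator, and let $f$ be any increasing function.
\begin{itemize}
\item[$(i)$] Let $\varepsilon\in(0,1)$. If $J(f)<\infty$, then $\p_x(\ev((1-\varepsilon)f))=0$. If $J(f)=\infty$, then $\p_x(\ev((1+\varepsilon)f))=1$.
\item[$(ii)$] Under $(S)$, $\p_x(\ev(f))$ is $0$ or $1$ according as $J^*(f)<\infty$ or $J^*(f)=\infty$.
\item[$(iii)$] If $\limsup_{\lambda\to\infty}\lambda\phi'(\lambda)/\phi(\lambda)<1$, then $J^*$ may be replaced by $J$ in $(ii)$.
\end{itemize}
\end{theorem}
{\it Proof}: We write $|\cdot|$ for the Lebesgue measure. We shall use repeatedly the bound $|E+[0,a\ell]|\le\lceil a\rceil\,|E+[0,\ell]|$. Put
\[E_k=E_k(f)=\{s\in\T:\beta(s)<u_k\},\qquad\mathcal N(f)=\sum_{k\ge k_0}2^{-k}\big|E_k+[0,\ell_k]\big| .\]
Since $\Psi(u)\asymp\sum_{k\ge k_0}2^{-k}\ind_{\{u<u_k\}}$, we have
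\begin{equation}\label{Jsum}
J(f)\asymp\sum_{k\ge k_0}2^{-k}|E_k| .
\end{equation}
As $\ell$ decreases, the integrand of $J^*(f)$ is at least $c\sum_k2^{-k}\ind_{E_k+[0,\ell_k]}$. By (\ref{window}), it is at most $C\sum_k2^{-k}\ind_{E_k+[0,C\ell_k]}$. Hence $J^*(f)\asymp\mathcal N(f)$.

For a cycle $\omega$, consider the set of starting times from which it would cross,
\[\mathcal C(\omega)=\{s\in\R:\;s+r\in\T\mbox{ and }\omega(r)>\beta(s+r)\mbox{ for some }r\in[0,\zeta)\}.\]
It is enough to consider rational $r$, because $\omega$ is right-continuous and $f$ increases, so no measurability problem arises. We claim that
\begin{equation}\label{capacity}
\e|\mathcal C(\omega)|\asymp\mathcal N(f).
\end{equation}
With the notation of Lemma \ref{levels},
\[\mathcal C(\omega)\subset\big(E_{k_0}-[0,\zeta)\big)\cup\bigcup_{k\ge k_0}(E_{k+1}-R_k).\]
Therefore
\[|\mathcal C(\omega)|\le(1+\zeta)\big|E_{k_0}+[0,1]\big|+\sum_{k\ge k_0}N_k\big|E_{k+1}+[0,\ell_k]\big| .\]
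The upper bound in (\ref{capacity}) follows from Lemma \ref{levels}$(i)$ and (\ref{window}). Conversely, on $D_k$ the set $\mathcal C(\omega)$ contains a translate of $E_k+[0,c_1\ell_k]$, and a cycle belongs to at most three of the events $D_k$. So
\[3\,\e|\mathcal C(\omega)|\ge\sum_{k\ge k_0}\p(D_k)\big|E_k+[0,c_1\ell_k]\big|\ge c\,\mathcal N(f),\]
by Lemma \ref{levels}$(ii)$. This proves (\ref{capacity}).

We keep the notation $\omega_n,\tau_n$ of the previous proof. Put
\[\pi_f(s)=\p(s\in\mathcal C(\omega))\ \mbox{ at }+\infty,\qquad\pi_f(s)=\p(-s-\zeta\in\mathcal C(\omega))\ \mbox{ at }0 .\]
Then $\pi_f(\tau_n)$ is the conditional probability that $\omega_n$ crosses, given $\tau_1,\omega_1,\dots,\omega_{n-1}$. By L\'evy's conditional Borel--Cantelli lemma,
\begin{equation}\label{levy}
\ev(f)=\Big\{\sum_n\pi_f(\tau_n)=\infty\Big\}\qquad\mbox{a.s.}
\end{equation}
We have $\int_\R\pi_f=\e|\mathcal C(\omega)|$, and $\pi_f(s)\le\p(\zeta>-s)$ for $s<0$. Hence
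\begin{equation}\label{crit}
\int_0^\infty\pi_f<\infty\iff\mathcal N(f)<\infty\iff J^*(f)<\infty .
\end{equation}
Part $(ii)$ now follows from (\ref{levy}), (\ref{crit}) and Lemma \ref{renewal}.

Let us prove $(i)$. As $f$ increases,
\begin{equation}\label{lip}
\beta(s+v)\le e^v\beta(s),\qquad v\ge0 .
\end{equation}
So for any increasing $g$, if a cycle crosses for $g$, then the same cycle delayed by $v\in[0,\varepsilon]$ crosses for $e^\varepsilon g$. In other words,
\begin{equation}\label{shift}
\pi_g(s)\le\pi_{e^\varepsilon g}(s\pm v),\qquad s\ge\varepsilon,\ 0\le v\le\varepsilon,
\end{equation}
with the sign $+$ at $+\infty$ and the sign $-$ at 0.

Suppose that $J(f)=\infty$. Then $\int_0^\infty\pi_f=\infty$ by (\ref{Jsum}) and (\ref{crit}). By (\ref{shift}), for large $s$, $\pi_{e^\varepsilon f}(s)$ dominates the average of $\pi_f$ over an interval of length $\varepsilon$ adjacent to $s$. Lemma \ref{renewal} and (\ref{levy}) give $\p_x(\ev(e^\varepsilon f))=1$.

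Suppose that $J(f)<\infty$. By (\ref{lip}), $E_k(e^{-\varepsilon}f)+[0,\varepsilon]\subset E_k(f)\cup[0,\varepsilon]$. Since $\ell_k\le1$, we get $\mathcal N(e^{-\varepsilon}f)<\infty$. By (\ref{shift}), $\pi_{e^{-2\varepsilon}f}$ is eventually dominated by a moving average of the integrable function $\pi_{e^{-\varepsilon}f}$. So $\p_x(\ev(e^{-2\varepsilon}f))=0$. As $\varepsilon$ is arbitrary, $(i)$ is proved.

For $(iii)$, write $\theta=\theta(u)$. It is the mean of the probability law $(p_n)$ proportional to the terms of the series $W(u)$. By (\ref{LW}) and the concavity of $\phi$,
\[\theta=\frac u{W(u)}+u\sum_np_n\phi(n)\le1+u\phi(\theta).\]
Since $1-e^{-z}-ze^{-z}\le1\wedge z^2$, we have $\Delta(u)\ge\phi(\theta)-\theta\phi'(\theta)$. By hypothesis, this is at least $c\phi(\theta)$ when $\theta$ is large. Hence $\ell_k\le C/\theta(u_k)$. On the other hand,
\[\log(u_{k+1}/u_k)\ge\frac{\log2}{\theta(u_{k+1})}\ge\frac c{\theta(u_k)} .\]
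So (\ref{lip}) gives $E_k+[0,c\ell_k]\subset E_{k+1}\cup[0,1]$ for a small constant $c$. By (\ref{Jsum}), $\mathcal N(f)$ and $J(f)$ are then finite together.\QED

We now show that the monotonicity of $f(t)/t$ in Theorem \ref{main}, the factor $1+\varepsilon$ in Theorem \ref{general}$(i)$, and condition $(S)$ in Theorem \ref{general}$(ii)$ cannot be omitted. The obstruction is arithmetic.

\begin{proposition}\label{counter}
There exist a compound Poisson subordinator satisfying $(H)$ and increasing functions $f$ and $g$ such that, at $+\infty$,
\[J(f)=J^*(f)=\infty,\qquad\p_0(\ev(f))=0,\qquad\p_0(\ev(g))=1,\]
although $\int_1^\infty\Phi(t/f(t))\,dt/t=\int_1^\infty\Phi(t/g(t))\,dt/t$ for every measurable $\Phi\ge0$.
\end{proposition}
{\it Proof}: Put $a_j=2^{-j}$. We take $d=0$ and $\Pi=\sum_{j\ge1}\lambda_j\delta_{a_j}$, with $\lambda_1=1/2$ and $0<\lambda_j\le2^{-j}$. Condition $(H)$ holds.

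Whatever the $\lambda_j$, we have $c\le\phi(n)\le1$ for $n\ge1$, so $e^{cu}\le1+W(u)\le e^u$. By convexity, $\theta(u)\ge\log(W(u)/W(1))/\log u$ for $u>1$, so $\theta(u)\to\infty$ uniformly in $(\lambda_j)$. As $W(ue^y)\ge e^{\theta(u)y}W(u)$, we can choose numbers $1\le z_j\uparrow\infty$, not depending on $(\lambda_j)$, such that
\[\Psi\big(z_je^{a_j^2}\big)\le a_j^3\,\Psi\big(z_je^{a_j^2/2}\big).\]
Let $n_j=\big\lceil a_j^{-2}/\Psi(z_je^{a_j^2/2})\big\rceil$. It is at most $2a_j^{-2}e^{2z_j}$, a bound free of $(\lambda_j)$. So we may now choose the $\lambda_j$ in such a way that $n_j\sum_{i>j}\lambda_i\le1$ for all $j$.

Let $\chi_j$ be uniform on $[0,a_j]$ and independent of $X$. Put
\[s_{j,i}=s_j+\chi_j+ia_j,\qquad0\le i<n_j .\]
Let $f(t)=e^{s_{j,i}}/z_j$ from time $t=e^{s_{j,i}}$ until the next time of this form, and let $f$ be constant on $(0,e^{s_{1,0}}]$. We take $s_j>0$ increasing so fast that $f$ increases and consecutive blocks are at distance at least 1. Then
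\[J(f)\ge\sum_jn_j\,\frac{a_j^2}2\,\Psi\big(z_je^{a_j^2/2}\big)=\infty,\]
and therefore $J^*(f)=\infty$ as well.

Since $X$ increases, $\ev(f)$ requires that $Z_{s_{j,i}}>z_j$ for infinitely many pairs $(j,i)$. If this inequality holds for some $i$ in block $j$, then one of three events occurs.
\begin{itemize}
\item The process $\log Z$ makes a jump of size less than $a_j$ during $[s_j,s_j+n_ja_j]$. By (\ref{entr}), the mean number of such jumps is $n_ja_j\e_0(Z_0)\sum_{i>j}\lambda_i\le a_j/m$.
\item The residue of $\log(Z_{s_j}/z_j)+\chi_j$ modulo $a_j$ lies in $[0,a_j^2]$. This has probability $a_j$.
\item $Z_{s_{j,i}}>z_je^{a_j^2}$ for some $i$. For $u\ge1$, Proposition \ref{tail2} gives $\p_0(Z_0>u)\le F(u)/m\le C\Psi(u)$. So this event has probability at most $Cn_j\Psi(z_je^{a_j^2})\le Ca_j$.
\end{itemize}
Indeed, outside the first event, all the numbers $\log(Z_{s_{j,i}}/z_j)$ have the residue which appears in the second one. The three bounds are summable in $j$. By the Borel--Cantelli lemma and Fubini's theorem, $\p_0(\ev(f))=0$ for some deterministic choice of $(\chi_j)$.

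Finally, on $(0,\infty)$ the function $\log\beta$ starts from its infimum, has slope 1 between downward jumps, and tends to $\infty$. The image of the Lebesgue measure under it thus has a density at least 1 on its range. So its increasing rearrangement $\log\beta^*$ is 1-Lipschitz. Put $g(t)=t/\beta^*(\log t)$ for $t>1$, and $g(t)=t/\beta^*(0+)$ for $t\le1$. Then $g$ increases, $g(t)/t$ decreases, and $g$ gives the same integrals as $f$. In particular $J(g)=\infty$, and $\p_0(\ev(g))=1$ by Theorem \ref{main}.\QED

\noindent{\bf Remark}: One case is left without an exact explicit test: $\xi$ is a subordinator with singular potential measure, and $f(t)/t$ is not monotone. There we only have Theorem \ref{general}$(i)$ and the criterion (\ref{levy}).

\section{The regular case}

When $\xi$ is not a subordinator, the tail condition used in \cite{cp} to match the two halves of the test is already enough to make it exact.

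\begin{corollary}\label{reg}
Suppose that $\xi$ is not a subordinator and that $\limsup_{u\to\infty}F(\gamma u)/F(u)<1$ for some $\gamma>1$. Then for every increasing $f$, $\p_x(\ev(f))$ is $0$ or $1$ according as $\int F(t/f(t))\,dt/t$ converges or diverges.
\end{corollary}
{\it Proof}: Lemma \ref{doubling} and Proposition \ref{tail1} give $\Psi\le CF$. They also give
\[F(u)\le Cn\,\Psi(u)\log\gamma+CF(\gamma^nu),\qquad u\ge1,\]
with $C$ independent of $n$. Fix $n$ so large that the last term is at most $F(u)/2$ for all large $u$. Then $\Psi\asymp F$, and Theorem \ref{main} applies.\QED

This contains \cite[Theorem 3]{cp}, where $F$ is regularly varying with negative index and $f(t)/t$ is subject to a side condition. (In that case $\xi$ is not a subordinator, since otherwise $I$ would have moments of all orders.) Without the tail condition, the test based on $F$ can give the wrong answer.\\

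\noindent{\bf Example}: Suppose that $\p(\xi_1<-y)\sim y^{-a}$ as $y\to\infty$, with $a>1$. Maulik and Zwart \cite[Theorem 4.1]{mz} proved that
\[F(u)\sim\frac1m\int_{\log u}^\infty\p(\xi_1<-y)\,dy\]
when this integrated tail is subexponential, as it is here. By Proposition \ref{tail1}, $\int_y^\infty p\asymp y^{1-a}$ for large $y$. Since $p$ is monotone,
\[\frac1{\lambda y}\int_y^{\lambda y}p\;\le\;p(y)\;\le\;\frac2y\int_{y/2}^\infty p\]
for every $\lambda>1$. Taking $\lambda$ large, we get $p(y)\asymp y^{-a}$. So for large $u$,
\[\Psi(u)\asymp(\log u)^{-a},\qquad\mbox{whereas}\qquad F(u)\asymp(\log u)^{1-a}.\]
Let $f(t)=t\exp(-(\log t)^b)$ for large $t$, where $0<b<1$. Theorem \ref{main}, applied to the multiples of $f$, shows that almost surely
\[\liminf_{t\to\infty}\frac{X_t}{f(t)}=\left\{\begin{array}{ll}0&\mbox{if }b\le1/a,\\ \infty&\mbox{if }b>1/a.\end{array}\right.\]
For $1/a<b\le1/(a-1)$, the integral $\int^\infty F(t/f(t))\,dt/t$ diverges and yet $X_t/f(t)\to\infty$. Thus the convergence criterion of \cite{cp} is not necessary, even up to constant factors.

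\section{The log regular case}

If $\xi$ is not a subordinator, then $F$ decays at most polynomially, by Lemma \ref{doubling} and Proposition \ref{tail1}. So the log regular case of \cite{cp}, in which $-\log F$ varies regularly with positive index, only concerns subordinators. There, Theorem \ref{main} refines the laws of the iterated logarithm of \cite{ri} and \cite[Theorem 4]{cp} into an exact test. If the factors $1\pm\varepsilon$ are kept, $F$ can still be used, with no side condition.

\begin{corollary}
Let $\xi$ be a subordinator, $f$ an increasing function and $\varepsilon\in(0,1)$. If $\int F(t/f(t))\,dt/t$ converges, then $\p_x(\ev((1-\varepsilon)f))=0$. If it diverges, then $\p_x(\ev((1+\varepsilon)f))=1$.
\end{corollary}
{\it Proof}: We have $c\le\Delta(u)\le C\theta(u)^2$ and $W(ue^\varepsilon)\ge e^{\varepsilon\theta(u)}W(u)$. So Proposition \ref{tail2} gives $c_\varepsilon\Psi(ue^\varepsilon)\le F(u)\le C\Psi(u)$ for all $u>0$. It remains to apply Theorem \ref{general}$(i)$.\QED

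\noindent{\bf Examples}:\\
{\bf 1.} Let $\xi$ be a compound Poisson subordinator with rate $\lambda$, such that $\int_0^1y^{-1}\Pi(dy)<\infty$. Then $\sum_j(\lambda-\phi(j))<\infty$. So $\phi(1)\cdots\phi(n-1)\asymp\lambda^n$, and $\Psi(u)\asymp e^{-\lambda u}$. Hence, at 0 as well as at $+\infty$,
\[\p_x\Big(X_t<\frac{\lambda t}{\log|\log t|+a\log\log|\log t|},\mbox{ i.o.}\Big)=\left\{\begin{array}{ll}1&\mbox{if }a\le1,\\0&\mbox{if }a>1.\end{array}\right.\]
A test with factors $1\pm\varepsilon$ cannot distinguish between the values of $a$.\\

\noindent{\bf 2.} Let $X=Y^a$, where $Y$ is the standard stable subordinator of index $a\in(0,1)$. With Euler's Gamma function, $\phi(n)=\Gamma(an+a)/\Gamma(an)$, so that
\[W(u)=\sum_{n\ge1}\frac{\Gamma(an)}{\Gamma(a)\,n!}\,u^n .\]
By Stirling's formula and Laplace's method, for large $u$,
\[\Psi(u)\asymp\nu^{1/2}e^{-(1-a)\nu},\qquad\nu=(a^au)^{1/(1-a)} .\]
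We recover Breiman's test \cite{br}. By Theorem \ref{general}$(iii)$, it is valid for every increasing $f$.\\

\noindent{\bf 3.} Let $d=1$, and let $\Pi$ have finite mass $\lambda$, with $\int_0^1|\log y|\,\Pi(dy)<\infty$. The $n$-th coefficient of $W$ is $n^{-1}\prod_{j<n}(\phi(j)/j)\asymp n^{\lambda-1}$. So $\Psi(u)\asymp(1-u)^\lambda$ as $u\uparrow1$. Let $g$ be a positive monotone function tending to 0, such that $t(1+g(t))$ increases. Then
\[\p_x\big(X_t-t<t\,g(t),\mbox{ i.o.}\big)=\left\{\begin{array}{l}0\\1\end{array}\right.\quad\mbox{according as}\quad\int g(t)^\lambda\,\frac{dt}t\;\left\{\begin{array}{l}<\infty\\=\infty.\end{array}\right.\]
Here a test with factors $1\pm\varepsilon$ only shows that $\liminf X_t/t=1$.

\begin{thebibliography}{99}\small

\bibitem{be} J. Bertoin: {\it L\'evy processes}. Cambridge University Press, 1996.

\bibitem{bc} J. Bertoin and M.E. Caballero: Entrance from $0+$ for increasing semi-stable Markov processes. {\it Bernoulli} 8 (2002), 195--205.

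\bibitem{by} J. Bertoin and M. Yor: The entrance laws of self-similar Markov processes and exponential functionals of L\'evy processes. {\it Potential Anal.} 17 (2002), 389--400.

\bibitem{br} L. Breiman: A delicate law of the iterated logarithm for non-decreasing stable processes. {\it Ann. Math. Statist.} 39 (1968), 1818--1824.

\bibitem{cc} M.E. Caballero and L. Chaumont: Weak convergence of positive self-similar Markov processes and overshoots of L\'evy processes. {\it Ann. Probab.} 34 (2006), 1012--1034.

\bibitem{ckpr} L. Chaumont, A.E. Kyprianou, J.C. Pardo and V. Rivero: Fluctuation theory and exit systems for pssMp. {\it Ann. Probab.} 40 (2012), 245--279.

\bibitem{cp} L. Chaumont and J.C. Pardo: The lower envelope of positive self-similar Markov processes. {\it Electron. J. Probab.} 11 (2006), 1321--1341. Statements are numbered as in arXiv:math/0601177.

\bibitem{dm} R.A. Doney and R.A. Maller: Stability of the overshoot for L\'evy processes. {\it Ann. Probab.} 30 (2002), 188--212.

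\bibitem{de} A. Dvoretzky and P. Erd\H{o}s: Some problems on random walk in space. {\it Proc. Second Berkeley Symp.} (1951), 353--367.

\bibitem{ha} B. Haas: Precise asymptotics for the density and the upper tail of exponential functionals of subordinators. arXiv:2106.08691.

\bibitem{ks} S. Kochen and C. Stone: A note on the Borel--Cantelli lemma. {\it Illinois J. Math.} 8 (1964), 248--251.

\bibitem{la} J. Lamperti: Semi-stable Markov processes I. {\it Z. Wahrsch. Verw. Gebiete} 22 (1972), 205--225.

\bibitem{ls} A. L\"opker and W. Stadje: Hitting times and the running maximum of Markovian growth-collapse processes. {\it J. Appl. Probab.} 48 (2011), 295--312.

\bibitem{mz} K. Maulik and B. Zwart: Tail asymptotics for exponential functionals of L\'evy processes. {\it Stochastic Process. Appl.} 116 (2006), 156--177.

\bibitem{ms} M. Minchev and M. Savov: Asymptotics for densities of exponential functionals of subordinators. arXiv:2104.05381.

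\bibitem{mo} M. Motoo: Proof of the law of iterated logarithm through diffusion equation. {\it Ann. Inst. Statist. Math.} 10 (1958), 21--28.

\bibitem{pa1} J.C. Pardo: On the future infimum of positive self-similar Markov processes. arXiv:math/0604110.

\bibitem{pa2} J.C. Pardo: The upper envelope of positive self-similar Markov processes. arXiv:math/0703071.

\bibitem{pat} P. Patie: $q$-invariant functions for some generalizations of the Ornstein--Uhlenbeck semigroup. {\it ALEA} 4 (2008), 31--43.

\bibitem{ri} V. Rivero: A law of iterated logarithm for increasing self-similar Markov processes. {\it Stoch. Stoch. Rep.} 75 (2003), 443--472.

\bibitem{st} C. Stone: On absolutely continuous components and renewal theory. {\it Ann. Math. Statist.} 37 (1966), 271--275.

\bibitem{th} H. Thorisson: {\it Coupling, stationarity, and regeneration}. Springer, 2000.

\end{thebibliography}

\end{document}
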